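# When are modular sheaves on flag varieties formal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar and Riche proved that the Bruhat-constructible derived category of a flag variety is formal in good characteristic, and they expected the same in bad characteristic. We show that formality fails at every bad prime. We then treat Kac–Moody flag varieties. In affine type, formality holds exactly at the good primes, with one case left undecided. In indefinite type with at least three nodes it fails at almost every prime, except in matrix rank three, where quadratic residue conditions decide it. In every characteristic we exhibit a tilting perverse sheaf whose character differs from that of its mixed counterpart.

## 1. Introduction

Let $A$ be a generalized Cartan matrix and $G$ an associated complex Kac–Moody group, with flag variety $X=G/B$ and Weyl group $W$. Fix a finite field $k$ of characteristic $p$. Let $D(X)$ be the Bruhat-constructible derived category with coefficients in $k$, and let $\mathcal E_w$ be the indecomposable parity sheaves [JMW].

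Achar and Riche [AR2] introduced $D^{\rm mix}(X)=K^b\mathrm{Parity}(X)$ as a modular substitute for Deligne's mixed sheaves. It has a Tate twist $\langle1\rangle$ and a perverse t-structure, but its definition provides no functor to $D(X)$. The basic question is whether it really is a graded version of $D(X)$.

An *ideal* is a finite nonempty subset $Z\subset W$ that is closed downward in the Bruhat order. Let $X_Z$ be the corresponding union of cells, and put
$$\mathbf E_Z=\bigoplus_{x,y\in Z}\operatorname{Hom}^\bullet(\mathcal E_x,\mathcal E_y),$$
a dg algebra with zero differential. We call $X$ **formal** if, for every ideal $Z$, there is a $k$-linear triangulated equivalence $D(X_Z)\simeq\operatorname{Perf}(\mathbf E_Z)$ taking each $\mathcal E_w$ to the corresponding summand of $\mathbf E_Z$. By Lemma 2.1, this is equivalent to the existence of degrading functors $D^{\rm mix}(X_Z)\to D(X_Z)$.

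### Previous results

- In characteristic zero, graded versions exist for all $A$ [BGS, BY].
- In finite type, formality was proved for $p>2\dim X+1$ in [RSW], and for all good $p$ in [AR2]. The authors of [AR2] state in their §1.4 that they expect it for bad $p$ too.
- Bezrukavnikov and Riche [BR] described perverse sheaves on finite flag varieties for all $p$. They left open the relation to mixed sheaves at bad primes [BR, §1.7].
- Riche [Ri] constructed a degrading functor in untwisted affine type, under further restrictions on $p$.
- For arbitrary $A$, Koszul duality describes the mixed category [AMRW], and $K$-theoretic Soergel bimodules describe monodromic sheaves [EE]. Neither work compares $D^{\rm mix}(X)$ with $D(X)$ in characteristic $p$.

### New results

**Theorem A.**

1. *Let $A$ be of finite type. Then $X$ is formal if and only if $p$ is good. If $p$ is bad, there is no triangulated equivalence $D(X)\simeq\operatorname{Perf}(\mathbf E_W)$ at all.*
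2. *Let $A$ be of affine type, twisted or not, with $(A,p)\ne(A_2^{(2)},2)$. Then $X$ is formal if and only if $p$ is good for every proper subdiagram.*
3. *Let $A$ be indecomposable of indefinite type, with at least three nodes. For all but finitely many $p$, the variety $X$ is formal if and only if $A$ is symmetrizable, $A$ has matrix rank $3$, and the plane $\alpha^\perp$ is anisotropic modulo $p$ for every simple root $\alpha$.*

In (3), $\alpha^\perp$ is taken in the root lattice modulo the radical of the invariant form. The "if" direction of (1) is the theorem of [AR2]. The "if" direction of (2) extends [Ri] to the exact range of primes and to twisted types.

The expectation of [AR2] therefore fails already for $\mathrm{Sp}_4$ at $p=2$. A rational binary form is isotropic modulo infinitely many primes. So, among indecomposable matrices with at least three nodes, formality at almost all primes characterizes the finite and affine types. For example, $E_{10}$ is formal for at most finitely many $p$. The $3\times3$ matrix with all off-diagonal entries $-3$ is formal at a large prime $p$ exactly when $p\equiv\pm3\pmod 8$.

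The main tool is an endomorphism theorem. Let $Y$ be the flag variety of the Langlands dual group $G^\vee$. Let $Y_w$ be the Schubert cell indexed by $w^{-1}$, and put $Y_Z=\bigcup_{w\in Z}Y_w$.

**Theorem B.** *For every $A$, $p$ and $Z$, the endomorphism algebra of the projective cover of $\mathrm{IC}_e$ in $\operatorname{Perv}(X_Z)$ is $K^0(Y_Z)\otimes k$, compatibly with restriction to smaller ideals.*

For finite $W$ and $Z=W$ this is due to [BR]. Our proof of the general case is direct. It shows that formality forces the $K$-theory ring of $Y_Z$ to be isomorphic to its associated graded ring, which is cohomology. All the negative statements in Theorem A come from obstructing such an isomorphism.

The failure can be seen in characters. Let $\mathcal T_w$ and $\mathcal T^{\rm mix}_w$ be the indecomposable tilting objects.

**Theorem C.** *For every $p$ there are a matrix $A$ with $p+1$ nodes and an element $w$ such that $\mathcal T_w$ has at most $(2p+1)(p+1)!$ standard factors, while $\mathcal T_w^{\rm mix}$ has exactly $(2p+2)(p+1)!$. For $p=2$ one can take $G=\mathrm{SO}_7$.*

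So the formula of [AR1] for tilting multiplicities in terms of $p$-Kazhdan–Lusztig polynomials extends neither to bad primes nor to all Kac–Moody groups.

We do not decide $(A_2^{(2)},2)$, or the finitely many primes excluded in (3). Indefinite matrices with two nodes are partly treated in Remark 6.4.

## 2. Preliminaries

### Notation

The stratified variety $X$ depends only on $A$, so we may choose a convenient root datum. Write $B=TU$ and $\Lambda=X_*(T)$. From now on, "root" means a real root of $G^\vee$. We take $\Lambda$ to have a basis consisting of the simple roots $\alpha_s$ and of elements $\omega_s$ with $\langle\omega_s,\alpha_t^\vee\rangle=\delta_{st}$.

For a projective variety $M$ paved by affine spaces, put $K(M)=K^0(M)\otimes k$ and $H^i(M)=H^{2i}(M;k)$. Let $F^\bullet$ be the skeletal filtration of $K(M)$, indexed so that $\operatorname{gr}K(M)=H(M)$. The image in $H^i$ of an element of $F^i$ is its *symbol*. The ideal $F^iK(Y_Z)$ is the kernel of restriction to the cells of complex dimension less than $i$.

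We say that $K(M)$ *splits* if there is a filtered algebra isomorphism $H(M)\to K(M)$ inducing the identity on associated graded rings.

### Highest weight structures

The category $\operatorname{Perv}(X_Z)$ is a highest weight category with derived category $D(X_Z)$ [BGS, §3]. Likewise, $\operatorname{Perv}^{\rm mix}(X_Z)$ is a graded highest weight category with derived category $D^{\rm mix}(X_Z)$ [AR2, 3.11, 3.15, 4.7]. We use the following standard fact.

**(S)** The object $\mathrm{IC}_e$ occurs exactly once in $\Delta_w$, as the socle, and exactly once in $\nabla_w$, as the head. The same holds in the mixed category, where the socle is $\mathrm{IC}_e\langle-\ell(w)\rangle$ and the head is $\mathrm{IC}_e\langle\ell(w)\rangle$.

See [BBM, §2.1] and [BY, Lemma 4.4.7], whose arguments work over any field, and [AR2, Lemma 4.9].

Write $\operatorname{Perv}^{\rm mix}(X_Z)$ as the category of graded modules over a basic finite-dimensional graded algebra $\Gamma_Z$. Let $C_Z^{\rm mix}$ be the corner algebra of $\Gamma_Z$ at the idempotent of $\mathrm{IC}_e$. By (S) and BGG reciprocity, the mixed projective cover of $\mathrm{IC}_e$ has standard factors $\Delta_w^{\rm mix}\langle-\ell(w)\rangle$, each once. After rescaling degrees, this gives
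$$\dim (C_Z^{\rm mix})_i=\#\{w\in Z:\ell(w)=i\}. \tag{2.1}$$

A *degrading functor* is a $k$-linear triangulated functor $\mu:D^{\rm mix}(X_Z)\to D(X_Z)$ with $\mu\mathcal E_w\cong\mathcal E_w$, together with an isomorphism $\mu\langle1\rangle\cong\mu$ inducing
$$\bigoplus_n\operatorname{Hom}(\mathcal F,\mathcal G\langle n\rangle)\xrightarrow{\ \sim\ }\operatorname{Hom}(\mu\mathcal F,\mu\mathcal G). \tag{2.2}$$

The functor $v:D^{\rm mix}(X_Z)\to D^b(\Gamma_Z\text{-mod})$ that forgets the grading satisfies (2.2). The objects $v\mathcal E_w$ generate its target. Their derived endomorphism algebra carries a second grading, and its cohomology is $\mathbf E_Z$, concentrated on the diagonal. Such a dg algebra is formal [RSW, Lemma 5.5.1]. Hence, for all $A$ and $p$,
$$D^b(\Gamma_Z\text{-mod})\simeq\operatorname{Perf}(\mathbf E_Z), \tag{2.3}$$
with $v\mathcal E_w$ going to the corresponding summand.

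**Lemma 2.1.** *For an ideal $Z$, the following are equivalent.*

- **(F)** *The formality condition holds for $Z$.*
- **(D)** *There is a degrading functor for $X_Z$.*
- **(H)** *There is a $k$-linear equivalence $\operatorname{Perv}(X_Z)\simeq\Gamma_Z\text{-mod}$ preserving the labels of simple objects.*

*Proof.* (F) implies (D) by composing $v$, (2.3) and the given equivalence.

Assume (D). Let $D_{<w}$ be the triangulated subcategory generated by the $\mathcal E_x$ with $x<w$, and by their twists in the mixed case. The standard object is characterized by a triangle
$$\Delta_w\to\mathcal E_w\to N\to,\qquad N\in D_{<w},\qquad \operatorname{Hom}(\Delta_w,D_{<w})=0. \tag{2.4}$$
So $\mu$ preserves standard objects, and dually costandard objects. It is therefore t-exact. It preserves each $\mathrm{IC}_w$, since this is the image of a nonzero map $\Delta_w\to\nabla_w$. By (2.2) it also preserves projective covers. Applying (2.2) to their direct sum gives (H).

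Assume (H). The equivalence preserves standard and costandard objects. Under the induced derived equivalence, $v\mathcal E_w$ goes to a complex with the same stalks and costalks as $\mathcal E_w$, by [AR2, Remark 2.7]. This complex has local endomorphism ring $\operatorname{End}(\mathcal E_w)$, so it is $\mathcal E_w$. Now (2.3) gives (F). ∎

## 3. The endomorphism theorem

Let $R=k[[\Lambda]]$ be the completion of $k[\Lambda]$ at the augmentation ideal, and let $\mathfrak m$ be its maximal ideal. The elements $1-e^\beta$, for positive roots $\beta$, are pairwise nonassociate primes of the regular ring $R$. Put
$$\mathrm{eu}_w=\prod_{\beta>0,\ w\beta<0}(1-e^\beta).$$
We write $\doteq$ for equality up to a unit.

### 3.1. Equivariant $K$-theory

Put $\mathsf K_Z=K_{T^\vee}(Y_Z)\otimes_{\mathbb Z[\Lambda]}R$. The following facts are standard [KK].

- $\mathsf K_Z$ is free over $R$, and $\mathsf K_Z/\mathfrak m\mathsf K_Z=K(Y_Z)$.
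- Restriction to fixed points embeds $\mathsf K_Z$ in $R^Z$. Its elements satisfy $f_x\equiv f_{xs_\beta}$ modulo $1-e^\beta$ whenever $x,xs_\beta\in Z$.
- If $w$ is maximal in $Z$, then $\mathsf K_Z\to\mathsf K_{Z\setminus w}$ is surjective, with kernel generated by $\mathrm{eu}_w\mathbf 1_w$.

Let $\mathsf M_Z\subset R^Z$ be the $R$-subalgebra generated by the classes of line bundles, that is, by the functions $x\mapsto e^{x^{-1}\lambda}$ for $\lambda\in\Lambda$.

The next lemma is the known reflection faithfulness of $\Lambda$. We include a proof.

**Lemma 3.1.** *If $u\in W$ and $u-1$ has rank one on $\Lambda$, then $u=s_\beta$ for a root $\beta$.*

*Proof.* Write $u\lambda=\lambda-\langle\lambda,\phi\rangle\nu$ with $\nu$ primitive. The element $u$ fixes the common kernel of the coroots, so $\phi=\sum n_t\alpha_t^\vee$ with $n_t\in\mathbb Z$. Each $\omega_t-u\omega_t=n_t\nu$ is a nonnegative combination of simple roots. After changing signs, we may assume that $\nu\ge0$ and that all $n_t\ge0$.

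We induct on $\sum n_t$. Choose $s$ with $u\alpha_s<0$, so that $\langle\alpha_s,\phi\rangle>0$. If $n_t=0$ for all $t\ne s$, then $u$ fixes the corresponding $\omega_t$, and so $u=s$. Otherwise consider $sus$, whose linear form is $\phi-\langle\alpha_s,\phi\rangle\alpha_s^\vee$. This form has a positive coefficient, so all its coefficients are nonnegative, and their sum is smaller. Induction applies. ∎

**Lemma 3.2.** *A free $R$-submodule of $R^Z$ that contains $\mathsf M_Z$ contains $\mathsf K_Z$.*

*Proof.* A free module is the intersection of its localizations at primes $\mathfrak p$ of height one. So it suffices to show $\mathsf K_Z\subset(\mathsf M_Z)_{\mathfrak p}$.

Write $x\sim y$ if evaluation at $x$ and at $y$ agree on $\mathsf M_Z$ modulo $\mathfrak p$. The group $\{\nu\in\Lambda:e^\nu-1\in\mathfrak p\}$ has rank at most one, because $\mathfrak p$ has height one. If $x\sim y$, this group contains $(y^{-1}x-1)\Lambda$. So if $x\sim y$ and $x\neq y$, Lemma 3.1 gives $y=xs_\beta$ and $\mathfrak p=(1-e^\beta)$. In particular, each class has at most two elements.

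By the Chinese remainder theorem, $(\mathsf M_Z)_{\mathfrak p}$ is the product of its images over the classes. For a class $\{x,xs_\beta\}$, the image contains a pair $(e^\nu,e^{\nu-\beta})$. It therefore contains every pair congruent modulo $1-e^\beta$. ∎

### 3.2. Monodromic sheaves

Let $\widetilde X_Z$ be the preimage of $X_Z$ in $G/U$. Let $\mathcal P_Z$ be the category of perverse sheaves on $\widetilde X_Z$ whose composition factors are shifted pullbacks of the $\mathrm{IC}_w$.

Monodromy for the right $T$-action makes $\mathcal P_Z$ an $R$-linear category. The objects killed by $\mathfrak m$ form $\operatorname{Perv}(X_Z)$ [BR, §2]. Monodromy for the left $T$-action gives a second central action of $\Lambda$.

Unipotent local systems on $\widetilde X_w\cong\mathbb A^{\ell(w)}\times T$ correspond to finite-length $R$-modules $M$. On such a local system, left monodromy by $\lambda$ is multiplication by $e^{w^{-1}\lambda}$. The inclusion of $\widetilde X_w$ is affine, so the $!$- and $*$-extensions $\Delta_w(M)$ and $\nabla_w(M)$ are exact functors to $\mathcal P_Z$.

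Write $\mathcal P_Z$ as the category of finite-dimensional continuous modules over a basic pseudocompact $R$-algebra $\mathcal A$, with idempotents $\epsilon_w$. Put
$$\mathbb V(\mathcal F)=\epsilon_e\mathcal F,\qquad \mathsf C_Z=\operatorname{End}(\mathbb V)=\epsilon_e\mathcal A\epsilon_e.$$
Up to isomorphism, $\mathbb V$ is the only exact $k$-linear functor to vector spaces with $\dim\mathbb V(\mathcal F)=[\mathcal F:\mathrm{IC}_e]$.

Let $w$ be maximal in $Z$. Then $\epsilon_w\mathcal A\epsilon_w=R$, and adjunction gives
$$\mathbb V\Delta_w(M)=\epsilon_e\mathcal A\epsilon_w\otimes_RM,\qquad \mathbb V\nabla_w(M)=\operatorname{Hom}_R(\epsilon_w\mathcal A\epsilon_e,M).$$
Both functors are exact, and by (S) both are one-dimensional at $M=k$. Thus $\epsilon_e\mathcal A\epsilon_w$ and $\epsilon_w\mathcal A\epsilon_e$ are free of rank one over $R$. Choose generators $a$ and $b$, and put $d_w=ba\in R$.

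The canonical map $\mathbb V\Delta_w(M)\to\mathbb V\nabla_w(M)$ is multiplication by $d_w$. So $d_w$ is independent of $Z$, up to a unit.

For each $x\in Z$, the action of $\mathsf C_Z$ on $\mathbb V\Delta_x(M)\cong M$ defines an $R$-algebra map $\chi_x:\mathsf C_Z\to R$. Passing to the quotient of $\mathcal A$ by the ideal generated by $\epsilon_w$ gives an exact sequence
$$0\to R\,ab\to\mathsf C_Z\to\mathsf C_{Z\setminus w}\to0,\qquad \chi(ab)=d_w\mathbf 1_w, \tag{3.1}$$
where $\chi=(\chi_x):\mathsf C_Z\to R^Z$.

**Lemma 3.3.** *If $w=ys>y$, then $d_w\doteq(1-e^{\alpha_s})c$ for some $c\in R$ congruent to a unit multiple of $d_y$ modulo $1-e^{\alpha_s}$.*

*Proof.* First take $w=s$. Restrict sheaves on $P_s/U$ to the line given by the matrices $\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$ in the $\mathrm{SL}_2$ attached to $s$. Vanishing cycles at $z=0$ define an exact functor that kills $\mathrm{IC}_s$ and is one-dimensional on $\mathrm{IC}_e$. This functor is therefore $\mathbb V$.

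For $z\neq0$ the displayed matrix lies in $U\dot s\,\alpha_s(z)U$. So the monodromy around $0$ is $e^{\alpha_s}$. On vanishing cycles, the map from the $!$-extension to the $*$-extension is $1$ minus the monodromy. Hence $d_s\doteq1-e^{\alpha_s}$. By (3.1), every $\gamma\in\mathsf C_{\{e,s\}}$ then satisfies
$$\chi_s(\gamma)\equiv\chi_e(\gamma)\pmod{1-e^{\alpha_s}}. \tag{3.2}$$

In general, $\widetilde X_y\cup\widetilde X_w\cong\mathbb A^{\ell(y)}\times P_s/U$ is the preimage of a cell in $G/P_s$. Its inclusion $h$ is affine, so we get exact $R$-linear functors $h_!,h_*:\mathcal P_{\{e,s\}}\to\mathcal P_Z$.

Both functors send $\mathrm{IC}_s$ to a pullback from $G/P_s$, which $\mathbb V$ kills. They send $\mathrm{IC}_e$ to $\Delta_y(k)$ and $\nabla_y(k)$. So $\mathbb Vh_!$ and $\mathbb Vh_*$ are both isomorphic to $\mathbb V$, and the transformation $h_!\to h_*$ defines an element $\gamma\in\mathsf C_{\{e,s\}}$.

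Evaluating on $\Delta_e(M)$ gives $d_y\doteq\chi_e(\gamma)$. The factorization
$$\Delta_w(M)=h_!\Delta_s(M)\to h_*\Delta_s(M)\to h_*\nabla_s(M)=\nabla_w(M)$$
gives $d_w\doteq\chi_s(\gamma)d_s$. Now use (3.2). ∎

### 3.3. Proof of Theorem B

We prove by induction on $|Z|$ that $\chi$ is an isomorphism $\mathsf C_Z\to\mathsf K_Z$ and that $d_w\doteq\mathrm{eu}_w$ for all $w\in Z$. This is clear for $Z=\{e\}$.

Let $w=ys>y$ be maximal in $Z$, and take $c$ from Lemma 3.3. Since $y\alpha_s>0$, the element $d_y\doteq\mathrm{eu}_y$ is nonzero modulo $1-e^{\alpha_s}$. Hence $c\neq0$ and $d_w\ne0$. By (3.1) and induction, $\mathsf C_Z$ is free and $\chi$ is injective.

Left monodromy shows that the image of $\chi$ contains $\mathsf M_Z$. By Lemma 3.2 it contains $\mathsf K_Z$. Comparing the functions supported at $w$, we see that $d_w$ divides
$$\mathrm{eu}_w=(1-e^{\alpha_s})\,s(\mathrm{eu}_y).$$
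Write $s(\mathrm{eu}_y)=cc'$. The reflection $s$ acts trivially on the local domain $R/(1-e^{\alpha_s})$. In that domain, $s(\mathrm{eu}_y)$ and $c$ are both unit multiples of the nonzero element $\mathrm{eu}_y$. So $c'$ is a unit, and $d_w\doteq\mathrm{eu}_w$.

Thus $\mathsf K_Z\subset\chi(\mathsf C_Z)$ have the same image in $R^{Z\setminus w}$ and the same elements supported at $w$. They are equal. This completes the induction.

The algebra in Theorem B is $\epsilon_e(\mathcal A/\mathfrak m\mathcal A)\epsilon_e=\mathsf C_Z/\mathfrak m\mathsf C_Z=K(Y_Z)$. The identification commutes with restriction to smaller ideals. ∎

**Corollary 3.4.** *If $X$ is formal, then $K(Y_Z)$ splits for every $Z$.*

*Proof.* By (H) and Theorem B, $K(Y_Z)\cong C_Z^{\rm mix}$, compatibly with restriction to every ideal $Z'\subset Z$. The restriction $C_Z^{\rm mix}\to C_{Z'}^{\rm mix}$ is a graded surjection. For $Z'=\{w\in Z:\ell(w)<i\}$, formula (2.1) shows that its kernel is the part in degrees $\ge i$. This kernel corresponds to $F^i$. ∎

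## 4. Finite type

We prove Theorem A(1). For good $p$, condition (D) is [AR2, Proposition 5.5]. Conversely, suppose that there is some triangulated equivalence $D(X)\simeq\operatorname{Perf}(\mathbf E_W)$. We show that $p$ is good.

**Step 1: $K(Y)\cong C_W^{\rm mix}$ as rings.** By (2.3) and the derived invariance of the centre [Rk], the centres of $\operatorname{Perv}(X)$ and $\Gamma_W$ are isomorphic rings.

Each centre embeds in the corresponding corner algebra at $\mathrm{IC}_e$. Indeed, suppose a central element vanishes on that corner. Its image in any projective has no composition factor $\mathrm{IC}_e$. By (S), the socle of a projective is a sum of copies of $\mathrm{IC}_e$, so this image is zero.

The ring $K(Y)$ is generated by line bundles [St]. These come from left monodromy, which is central. So the centre of $\operatorname{Perv}(X)$ is $K(Y)$, of length $|W|$. By (2.1), the centre of $\Gamma_W$ must then be all of $C_W^{\rm mix}$.

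**Step 2: consequences of the grading.** Transport the grading of $C_W^{\rm mix}$ to $K(Y)$. Let $\mathfrak n=F^1$ be the maximal ideal, and let $r$ be the number of nodes. Since line bundles generate $K(Y)$, the module $\mathfrak n/\mathfrak n^2$ has length at most $r$. The degree one part already has length $r$. So the graded ring is generated in degree one, and $\mathfrak n^i$ is its part in degrees $\ge i$.

The inclusion $\mathfrak n^i\subset F^i$ is then an equality, by (2.1). We obtain:

- (a) $H(Y)$ is generated by $H^1(Y)$.
- (b) Every $u\in H^1(Y)$ with $u^2=0$ is the symbol of some $z\in F^1$ with $z^2=0$.

Both properties pass to the simple factors of $Y$, so we may assume that $G^\vee$ is simple. Property (a) says that $p$ is not a torsion prime of the simply connected form of $G^\vee$ [De]. The only bad primes that are not torsion primes are $2$ in type $C_n$, for $n\ge2$, and $3$ in type $G_2$. We show that (b) fails in these two cases. Put
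$$c(\lambda)=e^\lambda+e^{-\lambda}-2=e^{-\lambda}(e^\lambda-1)^2.$$

**Step 3: type $C_n$, $p=2$.** Let $\pm t_1,\dots,\pm t_n$ be the weights of the standard representation. The ring $H(Y)$ is the quotient of $k[t_1,\dots,t_n]$ by the elementary symmetric functions of the $t_i^2$. In particular, $u=\sum t_i$ has square zero.

The standard representation gives a trivial bundle on $Y$, so $\sum c(t_i)=0$. With $y_i=e^{t_i}-1$, this gives
$$\Big(\sum y_i\Big)^2=\sum y_i^2\equiv\sum y_i^3\pmod{F^4}.$$
Since $p=2$, all lifts of $u$ have the same square modulo $F^4$. For $n\ge2$, the polynomial $\sum t_i^3$ is not a multiple of $\sum t_i^2$, so it is nonzero in $H^3(Y)$. This contradicts (b).

**Step 4: type $G_2$, $p=3$.** Let $t_1,t_2$ be short roots whose sum is a short root. Put $u=t_1-t_2$ and $t=t_1+t_2$. The polynomial $u^2+3t^2$ is $W$-invariant, so it vanishes in integral cohomology. By (a) and the Betti numbers, $H(Y)$ agrees with $k[u,t]/(u^2)$ in degrees at most $5$.

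The Chern character of $c(u)+3c(t)$ is
$$(u^2+3t^2)+\tfrac1{12}(u^4+3t^4)+\cdots=t^4+\cdots.$$
Put $\tilde u=e^u-1$. Reducing modulo $3$, we find that $\tilde u^2$ lies in $F^4$ and has symbol $t^4$.

Suppose that $z=\tilde u+y$, with $y\in F^2$, has square zero. In degree three this gives $u\bar y=0$, so $\bar y\in uH^1$. We can therefore write $z=\tilde u(1+y_1)+y_3$ with $y_i\in F^i$. In degree four we get $t^4+2u\bar y_3=0$, which is impossible. This contradicts (b) and completes the proof. ∎

## 5. Sufficient conditions, and affine type

For each $w$, choose a reduced word $s_1\cdots s_n$ for $w^{-1}$. Let $\mathrm{BS}_w\to Y$ be the corresponding Bott–Samelson resolution of $\overline{Y_w}$. We use three known results, valid for every $A$ and $p$.

**(I)** [AMRW, Theorem 1.2]. There is an equivalence $\kappa:D^{\rm mix}(Y)\to D^{\rm mix}(X)$. It takes the internal shift of parity complexes to $\langle1\rangle$. It takes the standard, costandard and parity objects attached to $Y_w$ to $\Delta_w^{\rm mix}$, $\nabla_w^{\rm mix}$ and $\mathcal T_w^{\rm mix}$.

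**(II)** [ARd, §4]. For parity complexes $\mathcal E,\mathcal E'$ on $Y$, total cohomology gives an isomorphism
$$\operatorname{Hom}^\bullet(\mathcal E,\mathcal E')\cong\operatorname{Hom}_{H(Y)}(\mathbb H^\bullet\mathcal E,\mathbb H^\bullet\mathcal E').$$

**(III)** [EE, §6], extending [Ta]. Consider $\mathbb Z[\Lambda]$-linear monodromic sheaves on $U\backslash G/U$. The convolution $\Xi_w$ of the rank one tilting sheaves for $s_n,\dots,s_1$ has a filtration by universal standard objects and one by universal costandard objects. A t-exact vanishing cycles functor, equipped with the two monodromy actions, takes each standard object to a bimodule that is free of rank one. It takes $\Xi_w$ to
$$\mathbb Z[\Lambda]\otimes_{\mathbb Z[\Lambda]^{s_n}}\cdots\otimes_{\mathbb Z[\Lambda]^{s_1}}\mathbb Z[\Lambda]=K_{T^\vee}(\mathrm{BS}_w).$$
Here the right factor acts by equivariant scalars, and the left factor acts by line bundles from $Y$.

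**Proposition 5.1.** *The functor $\mathbb V:\operatorname{Perv}(X_Z)\to K(Y_Z)\text{-mod}$ is fully faithful on tilting objects. For $w\in Z$ there is a tilting object $\mathcal S_w$, supported on $\overline{X_w}$ and of rank one on $X_w$, with $\mathbb V\mathcal S_w\cong K(\mathrm{BS}_w)$.*

*Proof.* By Theorem B, $\mathbb V$ is a Serre quotient functor. By (S), a tilting object has no nonzero subobject or quotient in its kernel. Full faithfulness follows, as in [BBM, §2.1].

The objects $\Xi_w\otimes^L_{\mathbb Z[\Lambda]}R/\mathfrak m^j$ lie in $\mathcal P_Z$. For $j=1$ we obtain a tilting object $\mathcal S_w$ with the stated support and rank. The vanishing cycles functor in (III) commutes with this change of coefficients. On $\mathcal P_Z$ it is exact and one-dimensional on every $\Delta_x(k)$. By (S), it is isomorphic to $\mathbb V$.

Taking the limit over $j$ gives a $\mathsf K_Z$-module that is isomorphic to $K_{T^\vee}(\mathrm{BS}_w)\otimes R$ as an $\mathsf M_Z$-module. These modules are $R$-free and $\mathsf K_Z/\mathsf M_Z$ is $R$-torsion, so the isomorphism is $\mathsf K_Z$-linear. Reduce modulo $\mathfrak m$. ∎

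**Lemma 5.2.** *Suppose that for every $Z$ there are algebra isomorphisms $K(Y_Z)\cong H(Y_Z)$ and $K(\mathrm{BS}_w)\cong H(\mathrm{BS}_w)$, for $w\in Z$, that commute with pullback. Then $X$ is formal.*

*Proof.* Let $\mathcal S_w^{\rm mix}$ be the image under $\kappa$ of the Bott–Samelson parity complex. Proposition 5.1, the hypothesis, (II) and (I) give
$$\operatorname{Hom}(\mathcal S_x,\mathcal S_y)\cong\operatorname{Hom}(v\mathcal S_x^{\rm mix},v\mathcal S_y^{\rm mix}),$$
compatibly with composition. Both families consist of tilting objects and contain every indecomposable tilting object as a summand. Passing to homotopy categories gives $D(X_Z)\simeq D^b(\Gamma_Z\text{-mod})$.

This equivalence matches the subcategories $D_{<w}$. The characterization (2.4) remains valid with $\mathcal S_w$ in place of $\mathcal E_w$. So the equivalence preserves standard and costandard objects. It is t-exact and gives (H). ∎

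We will twice use the following observation. The classes of the $\mathrm{BS}_w$ form a basis of the homology of $Y_Z$. Hence
$$H(Y_Z)\to\bigoplus_{w\in Z}H(\mathrm{BS}_w)\quad\text{and}\quad K(Y_Z)\to\bigoplus_{w\in Z}K(\mathrm{BS}_w)\quad\text{are injective.} \tag{5.1}$$
The second assertion follows from the first by taking associated graded maps.

### Proof of Theorem A(2)

The flag variety of a proper subdiagram has the form $X_Z$. So the condition on $p$ is necessary, by part (1). Assume now that it holds.

**Step 1: an equivariant logarithm.** The idea of this step goes back to [AR1]. Let $\Lambda_r$ be the root lattice. We construct a $W$-equivariant map of lattices $\Lambda_r\to\Lambda_0$ such that each $s$ acts trivially on $\Lambda_0/\mathbb Z\alpha_s$ and each root is nonzero in $k\otimes\Lambda_0$. We also construct a $W$-equivariant isomorphism
$$\varphi:R_0=k[[\Lambda_0]]\longrightarrow S_0=\widehat{\operatorname{Sym}}(k\otimes\Lambda_0),\qquad \varphi(1-e^{\alpha_s})\doteq\alpha_s.$$

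In type $A_{n-1}^{(1)}$, take $\Lambda_0=\mathbb Z^n$. Send $\alpha_i$ to $\varepsilon_i-\varepsilon_{i+1}$, with indices modulo $n$, and put $\varphi(e^{\varepsilon_i})=1+\varepsilon_i$.

In every other type $p$ is odd. Take $\Lambda_0=\Lambda_r/\mathbb Z\delta$, where $\delta$ is the primitive imaginary root. The group $W$ acts on $\Lambda_0$ through a finite Weyl group for which $p$ is good. There is a finite $W$-stable set $\Omega\subset\Lambda_0$ such that $\sum_{\nu\in\Omega}\nu\otimes\nu$ is nondegenerate modulo $p$. In classical types take $\Omega=\{\pm2\varepsilon_i\}$. In exceptional types take the finite root system, whose Killing form is nondegenerate at good primes.

Let $\mathfrak m_0$ be the maximal ideal of $R_0$. The map
$$(k\otimes\Lambda_0)^*\to\mathfrak m_0,\qquad \eta\mapsto\sum_{\nu\in\Omega}\eta(\nu)(e^\nu-1)$$
is equivariant and induces an isomorphism onto $\mathfrak m_0/\mathfrak m_0^2=k\otimes\Lambda_0$. It therefore gives an equivariant section of $\mathfrak m_0\to\mathfrak m_0/\mathfrak m_0^2$, which extends to $\varphi^{-1}$.

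The element $f=\varphi^{-1}(\alpha_s)$ satisfies $2f=f-sf\in(1-e^{\alpha_s})$. Comparing linear terms gives $f\doteq1-e^{\alpha_s}$.

**Step 2: comparison of the rings.** Let $M$ be $Y_Z$ or a Bott–Samelson variety. Take its equivariant $K$-theory and cohomology for the torus with character lattice $\Lambda_r$, and extend scalars to $R_0$ and $S_0$. Call the results $\mathsf K(M)$ and $\mathsf H(M)$. They are free modules that reduce to $K(M)$ and $H(M)$. Since the roots remain nonzero, they embed with full rank in the rings of functions on the fixed points. We claim that $\varphi$, applied pointwise, identifies them.

For Bott–Samelson varieties we induct on the word. Appending $s$ gives a $\mathbb P^1$-bundle $M'\to M$. It has two disjoint continuous sections, equivariant for the compact torus. For $f\in S_0$, let $f_M$ be the function whose value at the fixed point $(s_1^{a_1},\dots,s_n^{a_n})$ is $s_1^{a_1}\cdots s_n^{a_n}(f)$. The Thom isomorphism gives
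$$\mathsf H(M')=\{(g,g')\in\mathsf H(M)^2: g-g'\in(\alpha_s)_M\mathsf H(M)\}.$$
The same formula holds for $\mathsf K$, with $1-e^{\alpha_s}$ in place of $\alpha_s$.

Since $f-sf\in\alpha_sS_0$, induction shows that $f_M\in\mathsf H(M)$ for all $f\in S_0$. So the displayed condition depends only on the ideal $\alpha_sS_0$. This proves the claim for Bott–Samelson varieties.

By (5.1), the map $\mathsf H(Y_Z)\to\bigoplus\mathsf H(\mathrm{BS}_w)$ is a split injection of free modules. Thus $\mathsf H(Y_Z)$ consists exactly of the functions on $Z$, with values in the fraction field, whose pullbacks lie in all the $\mathsf H(\mathrm{BS}_w)$. The same holds for $\mathsf K$. This proves the claim for $Y_Z$.

Reduce modulo the maximal ideals and apply Lemma 5.2. ∎

For indefinite type we need a second criterion.

**Proposition 5.3.** *If $p$ is odd and $\alpha_s^p=0$ in $H(Y)$ for every $s$, then $X$ is formal.*

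*Proof.* Since $p$ is odd, the ring $H^*(\mathrm{BS}_w;\mathbb Z_{(p)})$ is generated by the relative tangent classes of its $\mathbb P^1$-bundles. Up to sign, each of these is the pullback of a simple root along some map to $Y$. So every element $y$ of the augmentation ideal has $y^p$ divisible by $p$. Iterating $y\mapsto y^p/p$ shows that all divided powers $y^j/j!$ are integral.

The $K$-theory of $\mathrm{BS}_w$ is generated by line bundles. So the Chern character maps $K^0(\mathrm{BS}_w)\otimes\mathbb Z_{(p)}$ into $H^*(\mathrm{BS}_w;\mathbb Z_{(p)})$. It is an isomorphism, because it is one on associated graded rings.

By (5.1), a rational class on $Y_Z$, in either theory, is $p$-integral exactly when all its pullbacks to the $\mathrm{BS}_w$ are. The Chern character is therefore an isomorphism over $\mathbb Z_{(p)}$ for $Y_Z$ too. Tensor with $k$ and apply Lemma 5.2. ∎

## 6. Indefinite type

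### 6.1. An obstruction modulo $p^2$

Let $L\subset H^2(Y;\mathbb Z)$ be the lattice spanned by the roots. Its rank $n$ is the matrix rank of $A$. Assume that $p\geq5$ and that $L\otimes k\to H^1(Y)$ is injective. This excludes finitely many primes.

Put $H=H(Y)$ and $S=\operatorname{Sym}(L\otimes k)$. Let $I$ be the kernel and $\bar S$ the image of $S\to H$. The group $W$ and the divided differences $\partial_s=(1-s)/\alpha_s$ act compatibly on $S$ and $H$. An element of $H$ of positive degree that is killed by all $\partial_s$ is zero. Hence, for homogeneous $f\in S$ of positive degree,
$$f\in I\iff\partial_sf\in I\text{ for all }s. \tag{6.1}$$

The next argument is adapted from Kac's proof that $H$ is free over $\bar S$ [Ka].

**Lemma 6.1.** *If $z\in S^{>0}H$ is homogeneous and $\partial_sz\in\bar S$ for all $s$, then $z\in\bar S$.*

*Proof.* Choose homogeneous elements $h_0=1,h_1,\dots$ lifting a basis of $H/S^{>0}H$. They generate $H$ over $\bar S$.

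Consider a homogeneous expression $\sum a_ih_i$, with $a_i\in\bar S^{>0}$ not all zero. Choose $j$ with $a_j\neq0$ and $\deg h_j$ maximal, and choose $s$ with $\partial_sa_j\ne0$. We have $\partial_s(ah)=\partial_s(a)h+s(a)\partial_s(h)$. So applying $\partial_s$ gives an expression of smaller degree in which $h_j$ has the nonzero coefficient $\partial_sa_j$.

Applied to a relation of least degree, this shows that the $h_i$ form a basis over $\bar S$. Applied to $z$, it shows that $j=0$. ∎

For $N\in\operatorname{End}(L)$, let $D_N$ be the derivation of $S$ with $D_N(\lambda)=(N\lambda)^p$ for $\lambda\in L$.

**Proposition 6.2.** *Suppose that $X$ is formal and that $g\in W$ acts on $L$ as $1+pN$. Then $D_N(I)\subset I$.*

*Proof.* Put $K=\varprojlim K(Y_Z)$. Line bundles give a $W$-equivariant filtered homomorphism $k[[L]]\to K$. Let $\mathfrak m$ now denote the maximal ideal of $k[[L]]$.

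*Weights.* Let $a$ be a primitive root modulo $p$. The powers $(\psi^a)^{p^j}$ of the Adams operation converge to an automorphism $\psi$ of order $p-1$, on both $k[[L]]$ and $K$. It acts by $a^i$ on the $i$th graded piece. Say that an element has *weight* $i$ if $\psi$ multiplies it by $a^i$. An element of weight $i$ in $F^{i+1}$ lies in $F^{i+p-1}$. The same holds for the powers of $\mathfrak m$.

Let $\xi_\lambda$ be the weight one component of $e^\lambda-1$. It is a unit multiple of $e^\lambda-1$. Since $e^{\lambda+p\nu}-e^\lambda=e^\lambda(e^\nu-1)^p$, we have
$$\xi_{\lambda+p\nu}\equiv\xi_\lambda+\xi_\nu^p\pmod{\mathfrak m^{p+1}}. \tag{6.2}$$

Fix a basis $\lambda_1,\dots,\lambda_n$ of $L$. For $f\in S$ put $\tilde f=f(\xi_{\lambda_1},\dots,\xi_{\lambda_n})$. Let $0\neq f\in I$ be homogeneous of degree $d$; then $d\ge2$. The image of $\tilde f$ in $K$ has weight $d$ and lies in $F^{d+1}$, so it lies in $F^{d+p-1}$. Let $\theta(f)\in H^{d+p-1}$ be its symbol.

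*Claim 1: $\theta(f)\in S^{>0}H$.* Work in $K/F^m$ with $m$ large. By Corollary 3.4, this ring has a splitting $\sigma$. The splitting defines an automorphism $\psi'$ that acts by $a^i$ on $\sigma(H^i)$. The automorphisms $\psi$ and $\psi'$ have order $p-1$. They agree modulo the finite $p$-group of filtered automorphisms that act trivially on the associated graded ring. By the Schur–Zassenhaus theorem they are conjugate under that group. So we may change $\sigma$ to make $\sigma(H^i)$ have weight $i$.

Then $\sigma(\lambda_i)=\xi_{\lambda_i}-y_i$ with $y_i\in F^p$. Expanding the equation $f(\sigma\lambda_1,\dots,\sigma\lambda_n)=0$ gives
$$\theta(f)=\sum_i\frac{\partial f}{\partial\lambda_i}\,\bar y_i\in S^{>0}H.$$

*Claim 2: $\theta(f)\in\bar S$.* The operator $\tilde\partial_s=(1-s)/\xi_{\alpha_s}$ on $k[[L]]$ is a unit multiple of a $K$-theoretic divided difference. It extends to an operator on $K$ that lowers the filtration by one and induces $\partial_s$ on $H$ [KK].

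The element $\tilde\partial_s\tilde f-\widetilde{\partial_sf}$ of $k[[L]]$ has weight $d-1$ and lies in $\mathfrak m^d$. So it lies in $\mathfrak m^{d+p-2}$. Taking symbols in $K$ gives
$$\partial_s\theta(f)-\theta(\partial_sf)\in\bar S.$$
Claim 2 follows by induction on $d$, using Claim 1 and Lemma 6.1.

*Conclusion.* By (6.2), $g\tilde f-\tilde f$ lies in $\mathfrak m^{d+p-1}$ and has symbol $D_Nf$. So $g\theta(f)-\theta(f)$ is the image of $D_Nf$ in $H$. But $g$ acts trivially on $\bar S$. By Claim 2, $D_Nf\in I$. ∎

### 6.2. Proof of Theorem A(3)

Let $A$ be indecomposable and indefinite, with at least three nodes. Then $W$ is not virtually abelian. Indeed, by [ADLM, §2.2] the only possible exception is a Coxeter group of type $\widetilde A$, and an integral Cartan matrix with that Coxeter diagram is affine.

By [ADLM, Theorem 1.1 and §2], $W$ acts faithfully and irreducibly on $L\otimes\mathbb R$, and its Zariski closure is as follows:

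- $\mathrm{SL}_n^{\pm}$, with $n\geq2$, if $A$ is not symmetrizable;
- $\mathrm O(q)$, with $q$ nondegenerate and $n\geq3$, if $A$ is symmetrizable.

Strong approximation [We, No] says that a finitely generated Zariski dense subgroup of the rational points of a simply connected semisimple group is dense in the $\mathbb Z_p$-points for almost all $p$. We apply it to the preimage of $W$ in $\mathrm{SL}_n(\mathbb Q)$ or $\mathrm{Spin}(q)(\mathbb Q)$. For almost all $p$, this gives:

- (i) The image of $W$ modulo $p$ contains $\mathrm{SL}_n(\mathbb F_p)$, respectively the spinor kernel $\Omega(q)\subset\mathrm{SO}(q)(\mathbb F_p)$.
- (ii) Every element of $\mathfrak{sl}_n(\mathbb F_p)$, respectively $\mathfrak{so}(q)(\mathbb F_p)$, is the reduction of some $N$ with $1+pN\in W$.

Fix such a prime, large enough for §6.1 and for $q$ to be nondegenerate modulo $p$. We view $S$ as the ring of functions on the dual space of $L\otimes k$. "Rational" will mean defined over $\mathbb F_p$.

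**Case 1: $A$ is not symmetrizable.** We show that $X$ is not formal.

Let $\Pi$ be the product of the nonzero rational linear forms, one from each line. It has degree $(p^n-1)/(p-1)$ and transforms by the determinant. So $\Pi^2$ is invariant, and $\Pi^2\in I$ by (6.1).

We claim that every homogeneous $f\in I$ of degree less than $p^{n-1}(p-1)$ is divisible by $\Pi^2$. By (i), every rational reflection $r$ is $W$-conjugate to a simple one. If $\beta=0$ is its mirror, then $(f-rf)/\beta\in I$. By induction on the degree, $(f-rf)/\beta$ is divisible by $\Pi^2$.

This has two consequences. First, $f$ is $W$-invariant modulo $\Pi$. Second, on each rational hyperplane, the derivative of $f$ vanishes in every rational transverse direction. These directions span the whole space, so $df$ vanishes along the hyperplane.

The restriction of $f$ to a rational hyperplane therefore has the form $h(x_1^p,\dots,x_{n-1}^p)$. Here $h$ is $\mathrm{GL}_{n-1}(\mathbb F_p)$-invariant, of degree less than $p^{n-1}-p^{n-2}$. By Dickson's theorem, this bound is the least positive degree of an invariant, so $h=0$. Thus $f$ vanishes to second order on every rational hyperplane, which proves the claim.

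Suppose that $X$ is formal, and use (ii) to choose $N$ that is not scalar modulo $p$. By Proposition 6.2, $2\Pi\,D_N\Pi\in I$. Its degree is $2\deg\Pi+p-1$, which is less than $p^{n-1}(p-1)$ for $p\ge5$. So $\Pi$ divides $D_N\Pi$. It follows that each rational linear form $\beta$ divides $D_N\beta=(N\beta)^p$. Then $N$ is scalar modulo $p$, a contradiction.

**Case 2: $A$ is symmetrizable and some $\alpha_s^\perp$ is isotropic modulo $p$.** This always happens when $n\ge4$. We show that $X$ is not formal. View $q$ as an invariant element of $S^2$, so that $q\in I$.

**Lemma 6.3.** *In Case 2, the ring $S/(q)$ has no nonzero $W$-invariant of degree $d$ with $1\le d\le p$.*

*Proof.* Choose rational coordinates in which $q=ab-q_0(t_1,\dots,t_{n-2})$, the form $q_0$ is diagonal, and $s$ changes only the sign of $t_1$. Let $f$ be a nonzero invariant of degree $d$, which we may take to be rational.

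Restrict $f$ to the chart $a=1$, $b=q_0(t)$ of the quadric. This gives a nonzero polynomial $h(t)$. A monomial of $f$ containing $a^ib^j$ contributes to the homogeneous component $h_{d+j-i}$. In particular, $h_m$ is divisible by $q_0^{m-d}$ when $m>d$.

We use three kinds of elements of $\Omega(q)$.

- Unipotent elements induce all rational translations of $t$. Hence $h=\Phi(t_1^p-t_1,\dots,t_{n-2}^p-t_{n-2})$ for some polynomial $\Phi$.
- The maps $(a,b,t)\mapsto(c^{-1}a,cb,t)$, with $c$ a square, show that $h_m=0$ unless $m\equiv d$ modulo $(p-1)/2$.
- For suitable $c$, the map $(a,b,t)\mapsto(cb,c^{-1}a,-t_1,t_2,\dots)$ lies in $\Omega(q)$. It shows that $h_m\ne0$ if and only if $h_{2d-m}\neq0$.

Let $j_0\le j_1$ be the lowest and highest degrees occurring in $\Phi$. The lowest and highest degrees occurring in $h$ are then $j_0$ and $pj_1$. Thus $j_0+pj_1=2d$, and $(j_0,j_1)$ is $(0,2)$ or $(1,1)$.

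In the first case $d=p$ and $h_0\ne0$. This contradicts the congruence, since $p\ge5$.

In the second case $\Phi$ is linear and $d=(p+1)/2$. Then $h_p=\Phi(t)^p$ is divisible by $q_0$, which forces $n=3$. So $h$ is a multiple of $t_1^p-t_1$, and this is not fixed by $s$. ∎

If $f\in I$ and all $\partial_sf$ lie in $(q)$, then $f$ is invariant modulo $q$. By Lemma 6.3 and induction, $I=(q)$ in degrees at most $p$. Every element of $I$ of degree $p+1$ is therefore invariant modulo $q$.

Write $q=\sum c_ix_i^2$ in rational coordinates with $x_1=\alpha_s$. By (ii), we may choose $N$ with $Nx_1=c_2x_2$, $Nx_2=-c_1x_1$, and $Nx_i=0$ for $i>2$. Then
$$D_Nq=2c_1c_2\,(x_1x_2^p-x_1^px_2).$$
This is a product of linear forms, so the irreducible polynomial $q$ does not divide it. The reflection $s$ changes its sign. Hence $D_Nq\notin I$, and Proposition 6.2 shows that $X$ is not formal.

**Case 3: $A$ is symmetrizable, $n=3$, and every $\alpha_s^\perp$ is anisotropic modulo $p$.** We show that $X$ is formal.

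Let $J\subset S$ be the ideal of the union of the $p+1$ rational isotropic lines. It is $W$-stable. No $\alpha_s$ vanishes on any of these lines, so $\alpha_s$ is not a zero divisor modulo $J$. Consequently, $f-sf\in J$ implies $\partial_sf\in J$. In particular $J$ is stable under all $\partial_s$, and $J\subset I$ by (6.1).

Forms of degree $p-1$ restrict onto the binary forms of degree $2p-2$ on the conic $q=0$. By interpolation at $p+1$ points, there is a form $f$ of degree $p-1$ with value $1$ at every nonzero rational isotropic vector. It is invariant modulo $J$. So $\partial_sf\in J$ for all $s$, and $f\in I$.

Finally, $\alpha_s^p-\alpha_sf\in J$. Thus $\alpha_s^p\in I$ for all $s$, and Proposition 5.3 applies. This completes the proof of Theorem A. ∎

**Remark 6.4 (two nodes).** Let $A$ be indefinite with two nodes, and let $p$ be large. Let $m$ be the order of the Coxeter element on $L/pL$.

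If $m\ne p+1$, then $X$ is formal. Indeed, when $q$ is isotropic modulo $p$, the argument of Case 3 applies to the two isotropic lines. Otherwise $m$ is a proper divisor of $p+1$. The dihedral coinvariant algebra then vanishes above degree $m<p$, and Proposition 5.3 applies.

If $m=p+1$ and the order on $L/p^2L$ is larger than $p+1$, then $X$ is not formal. In this case the eigenvalues of the Coxeter element give the conclusion of Lemma 6.3, and its $(p+1)$st power supplies the element $N$ used in Case 2. We do not treat the remaining primes.

## 7. Proof of Theorem C

Put $n=p+1$. Take nodes $0,1,\dots,n-1$, where $J=\{1,\dots,n-1\}$ is a chain of type $A_{n-1}$. Join $0$ only to $1$, with
$$\langle\alpha_0,\alpha_1^\vee\rangle=-p,\qquad\langle\alpha_1,\alpha_0^\vee\rangle=-1.$$
For $p=2$, the group $G^\vee$ has type $C_3$, so $X$ is the flag variety of $\mathrm{SO}_7$.

Put $J'=J\setminus\{1\}$. Let $w_J$ be the longest element for $J$, and define $w$ by $w^{-1}=s_{n-1}\cdots s_1s_0w_J$. Using parabolic subgroups of $G^\vee$, set $Y_J=P_J/B^\vee$ and consider
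$$f:M=P_J\times^{P_{J'}}P_{J'\cup\{0\}}\times^{P_{J'}}Y_J\longrightarrow\overline{Y_w}.$$
The smooth variety $M$ is an iterated bundle with fibres $\mathbb P^{n-1}$, $\mathbb P^1$ and $Y_J$. So it has $2n\cdot n!$ cells.

The Bruhat decomposition shows that $f$ is an isomorphism away from $Y_J$. The preimage of $Y_J$ is a divisor $i:\Sigma=\mathbb P^{n-1}\times Y_J\hookrightarrow M$, on which $f$ is the projection $\pi$. The normal bundle of $\Sigma$ is induced by the character $-\alpha_0$, so it is $\mathcal O(-p)$.

**The mixed tilting object.** The complex $f_*k_M$ is a parity complex, and it is indecomposable away from $Y_J$. The natural map from its $!$-restriction to its $*$-restriction on $Y_J$ is induced by the Euler class of $\mathcal O(-p)$. This class is zero in characteristic $p$. So $f_*k_M$ has no summand supported on $Y_J$, and it is indecomposable.

By (I), the number of standard factors of $\mathcal T_w^{\rm mix}$ is the sum, over all cells, of the total dimensions of the stalks of this parity sheaf. This sum is $\chi(M)=2n\cdot n!$.

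**The ordinary tilting object.** The maps $i_*\pi^*:K(Y_J)\to K(M)$ and $\pi_*i^*:K(M)\to K(Y_J)$ are linear over $K(\overline{Y_w})$. Their composite is multiplication by
$$\chi\big(\mathbb P^{p},\,1-[\mathcal O(p)]\big)=1-\binom{2p}{p}\equiv-1\pmod p.$$
So $K(M)=K(Y_J)\oplus N$ as a module, with $\dim N=(2n-1)\,n!$.

Choose the reduced word for $w^{-1}$ according to the factorization above. Then $\mathrm{BS}_w\to Y$ factors through a birational map to $M$, so $K(M)$ is a summand of $K(\mathrm{BS}_w)$. By Proposition 5.1, $N\cong\mathbb V\mathcal T$ for a summand $\mathcal T$ of $\mathcal S_w$.

The class of the top cell in $K(\overline{Y_w})$ acts nontrivially on $K(M)$ and trivially on $K(Y_J)$. It therefore acts nontrivially on $N$. Hence $\mathcal T$ is not supported on $\overline{X_w}\setminus X_w$, and it contains $\mathcal T_w$ as a summand. By (S), the number of standard factors of $\mathcal T_w$ is
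$$\dim\mathbb V\mathcal T_w\le(2n-1)\,n!.$$
Substituting $n=p+1$ gives the theorem. ∎
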